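\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\def\mod{\mathop{\rm mod}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\RHom{\mathop{\rm RHom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\id{\mathop{\rm id}\nolimits}
\def\pd{\mathop{\rm pd}\nolimits}
\def\gldim{\mathop{\rm gl.dim}\nolimits}
\def\domdim{\mathop{\rm dom.dim}\nolimits}
\def\add{\mathop{\rm add}\nolimits}
\def\rad{\mathop{\rm rad}\nolimits}
\def\thick{\mathop{\rm thick}\nolimits}
\def\D{\mathbb{D}}
\def\C{\mathscr{C}}
\def\T{\mathscr{T}}
\def\Db{{\rm D}^{\rm b}}
\newcommand{\sect}[1]{\vspace{0.5cm}\centerline{\large\bf #1}\vspace{0.2cm}}
\newcommand{\head}[1]{\vspace{0.2cm}{\bf #1}}
\newcommand{\pf}{\vspace{0.2cm}{\it Proof.} }
\newcommand{\eop}{\hfill$\square$}

\title{\Large\bf Maximal Orthogonal Subcategories and Dominant Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
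\begin{document}
\baselineskip=16pt
\maketitle

\begin{abstract}
Let $\Lambda$ be an $(n-1)$-Auslander algebra of global dimension $n$. We decide
from its simple modules whether $^{\bot}T$ has a maximal $(n-1)$-orthogonal
subcategory for some cotilting module $T$ of injective dimension less than $n$,
and show that $T$ and the subcategory are then unique. For $\mod\Lambda$ itself we
complete the necessary conditions of Huang and Zhang to a criterion. By a theorem
of Iyama, the algebras which meet this criterion are of type $A$. We prove that
the hypothesis $\domdim\Lambda\geq n$ is optimal in a strong sense. Over an
algebraically closed field, every factor algebra of a quasi-hereditary algebra is
Morita equivalent to some $\Lambda/\Lambda e\Lambda$, where $\gldim\Lambda=n$,
$\domdim\Lambda\geq n-1$ and $\mod\Lambda$ has a maximal $(n-1)$-orthogonal
subcategory. A finite quiver is a full subquiver of the quiver of such an algebra
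if and only if it has no loops.
\end{abstract}

\sect{1. Introduction}

Maximal orthogonal subcategories are the setting of Iyama's higher
Auslander-Reiten theory [Iy1, Iy2]. An algebra $\Lambda$ with
$\gldim\Lambda\leq n$ is called {\it $n$-representation-finite} if $\mod\Lambda$
has a maximal $(n-1)$-orthogonal subcategory of the form $\add M$. For $n=1$ these
algebras are classified by Dynkin diagrams, and one would like to know how
restrictive the condition is for larger $n$.

Huang and Zhang [HZ1] studied this for $(n-1)$-Auslander algebras, that is, under
the hypothesis $\gldim\Lambda\leq n\leq\domdim\Lambda$. They found necessary
conditions on the simple modules of projective dimension $n-1$ or $n$. Iyama [Iy3]
showed that, under the same hypothesis, the connected $n$-representation-finite
algebras are exactly his algebras $T_m^{(n)}(F)$ of type $A$. He also constructed
$(n-1)$-Auslander algebras for which a maximal $(n-1)$-orthogonal subcategory
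exists only in $^{\bot}T$, for a cotilting module $T$. There are two recent
results without a hypothesis on the dominant dimension. Chan, Iyama and Marczinzik
[CIM] proved that every twisted fractionally Calabi-Yau algebra of finite global
dimension has $n$-representation-finite replicated algebras. Tomonaga [T] gave a
2-representation-finite algebra with an oriented cycle in its quiver. We extend
the results on Auslander algebras to all cotilting modules of injective dimension
less than $n$, and then determine what happens to the quiver when the dominant
dimension drops by one.

Section 2 fixes the notation and states the results that we quote.

In Section 3, $\Lambda$ is an $(n-1)$-Auslander algebra of global dimension $n$.
We prove that $^{\bot}T$ has a maximal $(n-1)$-orthogonal subcategory for some
cotilting module $T$ with $\id T<n$ if and only if $\Ext^1_\Lambda(S,S')=0$ for all
simple modules with $\pd S<n=\pd S'$. In that case $\add T$ and the subcategory are
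unique (Theorem 3.4). Thus Iyama's construction, which supplies the existence,
gives all the examples. A second condition on simple modules, which extends the
one in [HZ1, Theorem 3.8], decides whether $^{\bot}T=\mod\Lambda$. We also prove a
converse to the last assertion of [HZ1, Theorem 3.15].

In Section 4, we construct $n$-representation-finite algebras of dominant
dimension at least $n-1$ from an arbitrary fractionally Calabi-Yau algebra
(Theorem 4.3).

In Section 5, we prove the main result, Theorem 5.6. Let $B$ be any factor algebra
of a quasi-hereditary algebra over an algebraically closed field. Then for
infinitely many $n$ there is an $n$-representation-finite algebra $\Lambda$ with
$\domdim\Lambda\geq n-1$ such that $\mod B$ is a Serre subcategory of
$\mod\Lambda$, generated by simple modules of projective dimension $n-1$ or $n$.
Consequently, where [T] gives one quiver with a cycle, every finite quiver without
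loops occurs as a full subquiver, and loops cannot occur. Moreover, every
finite-dimensional algebra is Morita equivalent to some
$f(\Lambda/\Lambda e\Lambda)f$ with $e,f$ idempotent. The values of $n$ depend on
$B$, and we make no claim for a fixed $n$.

\sect{2. Preliminaries}

Algebras are finite-dimensional over a field $K$, modules are finitely generated
left modules, $\D=\Hom_K(-,K)$ and $\otimes=\otimes_K$. We multiply in $\End(Y)$ so
that $\Hom(Y,X)$ is a left $\End(Y)$-module. We call $B$ an {\it idempotent
factor} of $\Lambda$ if it is Morita equivalent to $\Lambda/\Lambda e\Lambda$ for an
idempotent $e$. Equivalently, $\mod B$ is equivalent to a Serre subcategory of
$\mod\Lambda$. This relation is transitive.

For a module $T$ put $^{\bot}T=\{X\mid\Ext^i(X,T)=0$ for all $i>0\}$. We call $T$
{\it cotilting} if $\id T<\infty$, $T\in{}^{\bot}T$, and every injective module has
a finite resolution by modules in $\add T$. A functorially finite subcategory $\C$
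of $^{\bot}T$ is {\it maximal $(n-1)$-orthogonal} if, for $X\in{}^{\bot}T$,
$$X\in\C\iff\Ext^i(X,\C)=0\ (0<i<n)\iff\Ext^i(\C,X)=0\ (0<i<n).$$
Such a $\C$ contains $\Lambda$ and $T$. For $T=\D\Lambda$ we have
$^{\bot}T=\mod\Lambda$.

Suppose that $\gldim\Lambda\leq n$. We write $\nu$ for the Serre functor of
$\Db(\Lambda)=\Db(\mod\Lambda)$, and put $\nu_n=\nu[-n]$,
$\tau_n=\D\Ext^n(-,\Lambda)$ and $\tau_n^-=\Ext^n(\D\Lambda,-)$. The module
$\tau_nX$ has no injective summands, and $\tau_n^-X$ has no projective summands.
Serre duality gives
$$\D\Hom(Y,\tau_nX)\cong\Ext^n(X,Y)\cong\D\Hom(\tau_n^-Y,X).\eqno(1)$$

\head{Lemma 2.1} ([HZ1, proof of Proposition 3.4], [HI]) {\it Let
$\gldim\Lambda\leq n$. If $X$ is indecomposable and not projective, and
$\Ext^i(X,\Lambda)=0$ for $0<i<n$, then $\Hom(X,\Lambda)=0$.}

\head{Lemma 2.2} ([Iy1]) {\it (1) Let $\C$ be a maximal $(n-1)$-orthogonal
subcategory of $\mod\Lambda$. The resolution of any module by minimal right
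$\C$-approximations has length at most $n-1$. If $\gldim\Lambda\leq n$, then $\C$ is
closed under $\tau_n$ and $\tau_n^-$.

(2) Let $\gldim\Lambda\leq n$. If $\Ext^i(\D\Lambda,X)=0$ for $0<i<n$, then
$\Ext^i(Y,X)\cong\D\Ext^{n-i}(\tau_n^-X,Y)$ for all $Y$ and $0<i<n$.}

\head{Lemma 2.3} {\it (1) {\rm([Iy2])} For $n\geq2$, every $(n-1)$-Auslander
algebra has the form $\Lambda=\End_A(M)$, where $\add M$ is a maximal
$(n-2)$-orthogonal subcategory of $\mod A$.

(2) {\rm(The dual of [Iy3, Definition 1.11 and Theorem 1.14])} Suppose in (1) that
$\gldim A\leq n-1$, and put $\C_0=\add\{(\tau_n^-)^j\Lambda\mid j\geq0\}$. Then the
sum $T_0$ of the indecomposable modules in $\C_0$ of injective dimension less than
$n$ is a cotilting module, and $\C_0$ is maximal $(n-1)$-orthogonal in
$^{\bot}T_0$. Every other indecomposable $X\in\C_0$ has $\Ext^i(\D\Lambda,X)=0$ for
$0<i<n$.

(3) {\rm([Iy3, Theorems 1.6, 1.18 and 1.19])} For $n\geq1$, the connected
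$n$-representation-finite algebras of dominant dimension at least $n$ are, up to
Morita equivalence, the algebras $T_m^{(n)}(F)$ with $m\geq 1$ and $F$ a division
algebra. Here $T_m^{(1)}(F)$ is the algebra of triangular $m\times m$ matrices, and
$T_m^{(n+1)}(F)$ is the endomorphism algebra of an additive generator of the unique
maximal $(n-1)$-orthogonal subcategory of $\mod T_m^{(n)}(F)$.}

\vspace{0.2cm}

Let $\T$ be a thick subcategory of $\Db(\Lambda)$, where $\gldim\Lambda<\infty$.
Write $X\geq Y$ if $\Hom(X,Y[i])=0$ for all $i>0$. An object $Y$ is {\it presilting}
if $Y\geq Y$, and {\it silting} in $\T$ if also $\thick Y=\T$. A sequence
$(E_1,\dots,E_t)$ is {\it exceptional} if $\RHom(E_i,E_i)=K$ and
$\RHom(E_i,E_j)=0$ for $i>j$. It is {\it full} if it generates $\T$.

\head{Lemma 2.4} {\it (1) {\rm([IY, Section 3])} Let $U\in\T$ be presilting. Up to
additive closure, the functor $\pi:\T\to\T/\thick U$ gives an order isomorphism
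from the silting objects $Y$ of $\T$ with $U\in\add Y$ to the silting objects of
$\T/\thick U$. Moreover, $\End(\pi Y)$ is $\End(Y)$ modulo the maps which factor
through $\add U$.

(2) Let $\T'$ be generated by a subsequence of a full exceptional sequence of
$\T$. If $Y'$ is silting in $\T'$, then $\End(Y')$ is an idempotent factor of
$\End(Y)$ for some silting object $Y$ of $\T$.}

\pf (2) By mutations, move the subsequence unchanged to the front. Then $\T'$ is
equivalent to the quotient of $\T$ by the remaining terms. The sum of suitable
shifts of these terms is presilting, so (1) applies. \eop

\vspace{0.2cm}

We call $H$ {\it fractionally Calabi-Yau} if $\gldim H<\infty$ and
$\nu^\ell\cong[c]$ on $\Db(H)$ for some $\ell\geq2$ and $c\geq0$. The pair
$(\ell,c)$ can be replaced by any positive multiple. Over an algebraically closed
field, this class is closed under derived equivalences and tensor products, and it
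contains the path algebras of Dynkin quivers and the tubular algebras of type
$(2,2,2,2)$; see [HI]. The {\it replicated algebra} $H^{(\ell-1)}$ is the algebra of
$\ell\times\ell$ matrices with $H$ on the diagonal, $\D H$ on the subdiagonal and
zero elsewhere. Its regular module is $P\oplus Q$, where $Q$ is
projective-injective, $P$ has no injective summands, $\Hom(Q,P)=0$ and
$\End(P)\cong H$. In particular, $H$ is an idempotent factor of $H^{(\ell-1)}$.

\head{Lemma 2.5} {\it Let $K$ be algebraically closed, and let $H$ be fractionally
Calabi-Yau with $\nu^\ell\cong[c]$. Then $H^{(\ell-1)}$ is fractionally Calabi-Yau,
and its global and dominant dimensions both equal $\ell+c-1$.}

\pf The dimensions are given by [CIM, Theorem 3.1]. By [La], $H^{(\ell-1)}$ is
derived equivalent to the tensor product of $H$ with a path algebra of type
$A_\ell$. \eop

\sect{3. Maximal $(n-1)$-orthogonal subcategories of $^{\bot}T$}

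Up to Example 3.5, $\Lambda=\End_A(M)$ is an $(n-1)$-Auslander algebra with
$\gldim\Lambda=n\geq2$, as in Lemma 2.3(1). Let $Q$ be the sum of the
indecomposable projective-injective $\Lambda$-modules. We view $\Lambda$-modules as
contravariant functors on $\add M$. An indecomposable $X\in\add M$ gives a simple
$\Lambda$-module $S_X$. Its projective cover $\Hom_A(-,X)$ is injective exactly when
$X$ is injective, and its injective envelope $\D\Hom_A(X,-)$ is projective exactly
when $X$ is projective.

\head{Lemma 3.1} {\it $\pd S_X<n$ if and only if $X$ is projective, and $\id S_X<n$
if and only if $X$ is injective. A projective $\Lambda$-module of injective
dimension less than $n$ is injective.}

\pf Let $0\to\Lambda\to I^0\to\cdots\to I^n\to0$ be the minimal injective
resolution. The terms $I^0,\dots,I^{n-1}$ are projective, and by minimality $I^n$
has no projective summand. If $\pd S_X=i$, then $\Ext^i(S_X,\Lambda)\neq0$, so the
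injective envelope of $S_X$ is a summand of $I^i$. This proves the first claim, and
the second is dual. The last holds because a finite resolution of a projective
module by projective-injective modules splits. \eop

\vspace{0.2cm}

Consider the following two conditions on simple $\Lambda$-modules.

\vspace{0.1cm}

(A) $\Ext^1(S,S')=0$ whenever $\pd S<n=\pd S'$.

(B) If $\pd S<n=\id S$, then $S$ embeds in an indecomposable projective module of
injective dimension $n$.

\head{Lemma 3.2} {\it The following are equivalent.

(1) Condition {\rm(A)} holds.

(2) $\Hom(I,Q)=0$ for every indecomposable non-projective injective module $I$.

(3) $\gldim A\leq n-1$.}

\pf By Lemma 3.1, (2) says that the injective envelope of a simple module $S'$
with $\pd S'=n$ has only composition factors of projective dimension $n$. This
follows from (A) by induction along the socle series. It implies (A) because a
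non-split extension of $S$ by $S'$ embeds in that envelope.

In terms of $A$, (2) says that $\Hom_A(X,A)=0$ for every indecomposable
non-projective $X\in\add M$. This follows from (3) by Lemma 2.1. Conversely, it
forces the minimal right $\add M$-approximation of a submodule of a projective
module to be a projective cover. By Lemma 2.2(1), every syzygy in $\mod A$ then has
projective dimension at most $n-2$. \eop

\vspace{0.2cm}

Part (2) of the next result was proved in [HZ1, Theorem 3.8] for $\pd S=n-1$. The
proofs of both parts are valid for Artin algebras.

\head{Proposition 3.3} {\it Let $T$ be a cotilting module with $\id T<n$, and let
$\C$ be a maximal $(n-1)$-orthogonal subcategory of $^{\bot}T$.

(1) Condition {\rm(A)} holds.

(2) Suppose that $T=\D\Lambda$, and let $S$ be simple with $\pd S<n$. Then $\id S=n$
if and only if $S$ embeds in an indecomposable projective module $P$ with
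$\id P=n$.}

\pf (1) Let $X$ be an indecomposable summand of $T$. If $X$ is projective, then
$X\in\add Q$ by Lemma 3.1. Otherwise $\Hom(X,Q)=0$ by Lemma 2.1, since $X$ and
$\Lambda$ lie in $\C$.

Let $I$ be indecomposable, injective and not projective. Take a resolution
$0\to X_k\to\cdots\to X_0\to I\to0$ in $\add T$, and let $Q_i$ be a maximal
projective summand of $X_i$. Applying the exact functor $\Hom(-,Q)$ gives an exact
sequence
$$0\to\Hom(I,Q)\to\Hom(Q_0,Q)\to\cdots\to\Hom(Q_k,Q)\to0.$$
All terms after the first are projective over $\End(Q)$, so the sequence splits.
Hence $Q_0$ has a summand $Q'$ for which the map $Q'\to I$ induces a bijection
$\Hom(I,Q)\to\Hom(Q',Q)$. As $Q'\in\add Q$, the identity of $Q'$ factors through
$I$. Thus $Q'=0$ and $\Hom(I,Q)=0$. Now apply Lemma 3.2.

(2) If $\id S=n$, then $\Ext^n(\D\Lambda,S)\neq0$. By formula (1), $S$ embeds in an
indecomposable summand $P$ of $\tau_n\D\Lambda$. This module lies in $\C$ and is not
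injective. The injective envelope of $S$ is projective, so $\Hom(P,\Lambda)\neq0$.
Hence $P$ is projective by Lemma 2.1, and $\id P=n$ by Lemma 3.1. Conversely, let
$S$ embed in such a $P$. The dual of Lemma 2.1 gives $\Hom(\D\Lambda,P)=0$. So the
projective cover of $S$ is not injective, and $\id S=n$. \eop

\head{Theorem 3.4} {\it Let $\Lambda$ be an $(n-1)$-Auslander algebra with
$\gldim\Lambda=n\geq2$.

(1) There is a cotilting module $T$ with $\id T<n$ such that $^{\bot}T$ has a
maximal $(n-1)$-orthogonal subcategory $\C$ if and only if {\rm(A)} holds. In this
case $\add T$ is unique, and $\C=\add\{(\tau_n^-)^j\Lambda\mid j\geq0\}$.

(2) $\mod\Lambda$ has a maximal $(n-1)$-orthogonal subcategory if and only if
{\rm(A)} and {\rm(B)} hold.}

\pf In both parts, necessity is Proposition 3.3.

(1) If (A) holds, Lemmas 3.2 and 2.3(2) give a pair $(T_0,\C_0)$. Let $(T,\C)$ be
any pair as in the statement, and let $X\in\C\cap\C_0$ be indecomposable. If
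$\id X<n$, then $\tau_n^-X=0$. Otherwise Lemmas 2.3(2) and 2.2(2) give
$\Ext^i(\tau_n^-X,\C)=0$ for $0<i<n$. Since $T\in\C$ and $\id T<n$, the module
$\tau_n^-X$ lies in $^{\bot}T$, and hence in $\C$. By induction $\C_0\subseteq\C$.

In particular $T\oplus T_0\in\C$. This module has injective dimension less than
$n$, so it has no self-extensions and is cotilting. All cotilting modules have the
same number of non-isomorphic indecomposable summands, so $\add T=\add T_0$. Now
$\C=\C_0$ by the maximality of $\C_0$.

(2) Assume (A) and (B). By Lemma 3.2, $A$ is $(n-1)$-representation-finite. Let
$\mathscr{S}$ be the Serre subcategory of $\mod A$ generated by the simple modules
whose projective cover is not injective. Let $Y\in\add M$ be indecomposable and not
injective. By the dual of Lemma 2.1, $\Ext^i_A(\D A,Y)=0$ for $0\leq i<n-1$. In
particular $Y\in\mathscr{S}$. For an indecomposable projective $A$-module $X$ we
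have
$$\Hom_\Lambda(S_X,\Hom_A(-,Y))\cong\Hom_A(X/\rad X,Y).$$
So (B) says that every simple module $L\in\mathscr{S}$ embeds in such a $Y$.

We claim that $\Ext_A^i(\D A,\mathscr{S})=0$ for $0\leq i<n-1$. By induction
$\Ext_A^{i-1}(\D A,Y/L)=0$, so $\Ext_A^i(\D A,L)$ embeds in $\Ext_A^i(\D A,Y)=0$. This
proves the claim. It means that the first $n-1$ terms of the minimal projective
resolution of $\D A$ are injective, that is, $\domdim A\geq n-1$. By Lemma 2.3(3),
applied to the blocks of $A$, the algebra $\Lambda$ is $n$-representation-finite.
\eop

\vspace{0.2cm}

It is not enough to impose (B) on the simple modules of projective dimension $n-1$.

\head{Example 3.5} Let $A$ be the path algebra of $1\to2\to3\to4$ modulo the path of
length three. It is 2-representation-finite with $M=A\oplus\D A$, so
$\Lambda=\End_A(M)$ satisfies (A) with $n=3$. The non-injective indecomposable
summands of $M$ are $P(3)$ and $P(4)$. Thus (B) concerns only $S_{P(3)}$ and
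$S_{P(4)}$, which have projective dimensions 1 and 0. It fails, because $S(3)$ does
not embed in $P(3)\oplus P(4)$.

\vspace{0.2cm}

An algebra of global dimension 2 is {\it almost hereditary} if every indecomposable
module has projective or injective dimension at most 1. The ``only if'' part below
is in [HZ1, Theorem 3.15]. The ``if'' part was proved in [HZ2] for 1-Gorenstein
algebras.

\head{Proposition 3.6} {\it Let $\Lambda$ be any algebra with $\gldim\Lambda=2$, and
let $\C$ be a maximal 1-orthogonal subcategory of $\mod\Lambda$. Then $\Lambda$ is
almost hereditary if and only if $\C=\add(\Lambda\oplus\D\Lambda)$.}

\pf Let $\C=\add(\Lambda\oplus\D\Lambda)$, and let $I$ be the sum of the
indecomposable non-projective injective modules. Then $\tau_2^-\Lambda\in\add I$,
the module $\tau_2\D\Lambda$ is projective, and $\Hom(I,\Lambda)=0$. Given $X$, let
$X'$ be its largest submodule filtered by factor modules of $I$. Then
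$\Hom(X',\Lambda)=0=\Hom(I,X/X')$, so $\id X'\leq1$ and $\pd X/X'\leq1$ by formula
(1). The functor $\Ext^1(X/X',-)$ is right exact and vanishes on $I$, so it vanishes
on $X'$. Hence $X\cong X'\oplus X/X'$. \eop

\sect{4. Algebras with dominant dimension $n-1$}

From now on $K$ is algebraically closed. Fix $s,N\geq1$. In this section $x,y,z,w$
denote integer sequences $(x_0,\dots,x_N)$ with $0\leq x_0\leq\cdots\leq x_N\leq s$.
Put $|x|=\sum x_i$ and ${\bf1}=(1,\dots,1)$.

\head{Lemma 4.1} ([OT, Section 3], [JK, Section 2]) {\it The indecomposable modules
in the maximal $(N-1)$-orthogonal subcategory of $\mod T_{s+1}^{(N)}(K)$ can be
labelled $M_x$ so that the following hold.

(1) $\Hom(M_x,M_y)=K$ if $x_0\leq y_0\leq x_1\leq\cdots\leq x_N\leq y_N$, and it is
zero otherwise.

(2) $M_x$ is projective if and only if $x_0=0$. In this case
$\nu M_x\cong M_{(x_1,\dots,x_N,s)}$.

(3) If $x_0>0$, then $\nu M_x\cong M_{x-{\bf1}}[N]$. The projective cover of $M_x$ is
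$M_{(0,x_1,\dots,x_N)}$, and the other terms of its minimal projective resolution
have the form $M_z$ with $z_0=0$ and $z_1=x_0-1$.}

\head{Lemma 4.2} {\it Let $\gldim H=\domdim H=s\geq1$. Then there are tilting
complexes $T_i\in\Db(H)$, $i\in\mathbb{Z}$, with $T_0=H$ and $T_{i+s}=\nu T_i$, such
that

(1) $\Hom(T_i,T_j[p])=0$ for $p\neq0$ and $0\leq j-i\leq s$;

(2) $T_{i+1}$ is a summand of the cone of a morphism in $\add T_i$.}

\pf Let $Q$ be the sum of the indecomposable projective-injective modules. Put
$T_i=Q\oplus\Omega^{-i}H$ for $0<i<s$, and extend by the two given formulas. Then
$\add T_i=\add(Q\oplus\Omega^{-i}H)$ holds for $i=0$ and $i=s$ as well. The minimal
injective resolution of $H$ gives (2). It also shows that $T_i$ generates $\Db(H)$
and that $\pd\Omega^{-i}H\leq i$. So for $0\leq i\leq j\leq s$ and $p>0$,
$$\Ext^p(\Omega^{-i}H,\Omega^{-j}H)\cong\Ext^{p+j}(\Omega^{-i}H,H)=0.$$
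This is (1) for $0\leq i\leq j\leq s$. After applying a power of $\nu$, the only
other case is $0\leq i<s<j$. There $\Hom(T_i,T_j[p])\cong\D\Hom(T_{j-s},T_i[-p])$
with $0<j-s\leq i$, and the first case applies. \eop

\vspace{0.2cm}

The tilting complex in the next proof is of the kind introduced by Ladkani [La].
The analogous complex with $s=1$ and $T_i=\nu^iH$ gives the replicated algebras of
[CIM]. It is the finer sequence of Lemma 4.2 that controls the dominant dimension.

\head{Theorem 4.3} {\it Let $H$ be a fractionally Calabi-Yau algebra. For infinitely
many $n$ there is an $n$-representation-finite algebra $\Lambda$ with
$\gldim\Lambda=n$ and $\domdim\Lambda\geq n-1$, such that $\mod H$ is equivalent to a
Serre subcategory of $\mod\Lambda$ whose simple modules have projective dimension
$n-1$ or $n$.}

\pf By Lemma 2.5 we may replace $H$ by a replicated algebra and assume that
$\gldim H=\domdim H=s\geq2$. Choose one of the infinitely many pairs $(\ell,c)$ with
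$\nu^\ell\cong[c]$ and $\ell\geq2$, and put
$$N=s(\ell-1)-1,\qquad n=N+c.$$
In $\Db(T_{s+1}^{(N)}(K)\otimes H)$ consider the objects
$$F(x)=M_x\otimes T_{|x|},\qquad F=\bigoplus_{x_0=0}F(x).$$

{\it Step 1: $F$ is a tilting complex.} Let $x_0=0$. For all $y$ and $p$,
$$\Hom(F(x),F(y)[p])=\Hom(M_x,M_y)\otimes\Hom(T_{|x|},T_{|y|}[p]).$$
If the first factor is nonzero, then $0\leq|y|-|x|\leq y_N-x_0\leq s$. So this space
vanishes for $p\neq0$ by Lemma 4.2(1). Also $M_x\otimes H\in\thick F(x)$, so $F$
generates. Put $\Lambda=\End(F)$ and identify the derived category with
$\Db(\Lambda)$. Then $\gldim\Lambda<\infty$, and every $F(y)$ is a $\Lambda$-module.

{\it Step 2: $\Lambda$ is $n$-representation-finite.} We have
$|x|+s=|x-{\bf1}|+s\ell$ and $T_{i+s\ell}\cong T_i[c]$. Hence Lemma 4.1 gives
$$\nu F(x)\cong F(x_1,\dots,x_N,s)\ \ \mbox{if }x_0=0,\qquad
\nu_nF(x)\cong F(x-{\bf1})\ \ \mbox{if }x_0>0.\eqno(2)$$
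Thus $\D\Lambda$ is the sum of the $F(x)$ with $x_N=s$. Each of these is either
projective or sent by $\nu_n$ to a nonzero module, and the second case occurs. So
$n$ is the largest $i$ with $\Ext^i(\D\Lambda,\Lambda)\neq0$, and $\gldim\Lambda=n$.
Formula (2) also shows that $\D\Lambda\in\add\{\nu_n^j\Lambda\mid j\in\mathbb{Z}\}$.
By [IO, Theorem 3.1], an algebra of global dimension at most $n$ with this property
is $n$-representation-finite.

{\it Step 3: the dominant dimension.} Let $S$ be a simple $\Lambda$-module. If
$\Hom(F(z),S)\neq0$ for some $z$ with $z_0=z_1=0$, then the injective envelope of $S$
is a summand of $\nu F(z)$, which is projective by (2). So it suffices to prove
$$\Hom(F(z),S)=0\mbox{ for all $z$ with }z_0=z_1=0\ \Longrightarrow\
\Ext^i(S,\Lambda)=0\mbox{ for }i\leq n-2.\eqno(3)$$
For such $S$ and $z$ we have $\RHom(M_z\otimes X,S)=0$ for all $X\in\Db(H)$, because
$T_{|z|}$ generates $\Db(H)$.

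Let $x_0=0$. If $x_N=s$, then $F(x)=\nu F(z)$ for one of these $z$, and so
$\RHom(S,F(x))=0$. If $x_N<s$, put $y=(0,x_1+1,\dots,x_N+1)$. By Lemma 4.1(3), the
kernel of $M_y\to M_{x+{\bf1}}$ has a finite resolution by modules $M_z$ with
$z_0=z_1=0$. Using (2) and Serre duality, we get
$$\D\Ext^i(S,F(x))\cong\Hom(F(x+{\bf1}),S[n-i])\cong
\Hom(M_y\otimes T_{|y|+1},S[n-i]).$$
By Lemma 4.2(2), $M_y\otimes T_{|y|+1}$ is a summand of the cone of a morphism in
$\add F(y)$, and $F(y)$ is projective. So the last space vanishes for $n-i\geq2$.
This proves (3).

{\it Step 4: the Serre subcategory.} Let $w=(0,s,\dots,s)$. Then
$\End(F(w))\cong\End(\nu^NH)\cong H$. By Lemma 4.1(1), no nonzero endomorphism of
$F(w)$ factors through another summand $F(z)$ of $F$. So the modules $X$ with
$\Hom(F(z),X)=0$ for all these other summands form a Serre subcategory equivalent to
$\mod H$. Its simple modules have projective dimension at least $n-1$ by (3). \eop

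\sect{5. Idempotent factors of $n$-representation-finite algebras}

In view of Theorem 4.3, we look for idempotent factors of fractionally Calabi-Yau
algebras. The first step turns silting objects into tilting modules. For hereditary
algebras, a related use of replicated algebras appears in [ABST].

\head{Lemma 5.1} {\it Let $H$ be fractionally Calabi-Yau and let $Y$ be silting in
$\Db(H)$. Then $\End(Y)$ is an idempotent factor of a fractionally Calabi-Yau
algebra.}

\pf After a shift we have $H\geq Y\geq H[g]$ for all large $g$. By Lemma 2.5, choose a
fractionally Calabi-Yau replicated algebra $\Gamma=P\oplus Q$ of $H$ whose global and
dominant dimensions equal such a $g$. Since $\RHom(Q,P)=0$, we have
$\Db(\Gamma)/\thick Q\simeq\thick P\simeq\Db(H)$. Here $\Gamma$ is sent to $H$. By the
minimal injective resolution of $P$, $\D\Gamma$ is sent to $H[g]$ up to additive
closure.

By Lemma 2.4(1), $Y$ lifts to a silting object $\widetilde Y$ with
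$\Gamma\geq\widetilde Y\geq\D\Gamma$. These inequalities say that $\widetilde Y$ has no
cohomology in positive or negative degrees. So $\widetilde Y$ is a tilting module,
and $\End(\widetilde Y)$ is fractionally Calabi-Yau. It has $\End(Y)$ as an idempotent
factor. \eop

\vspace{0.2cm}

For $\Gamma$-modules $M_1,\dots,M_t$, let $\Gamma[M_1,\dots,M_t]$ be the triangular
matrix algebra with diagonal entries $\Gamma$ and $K^t$ and bimodule $\bigoplus M_j$.
A module over it consists of a $\Gamma$-module $X$, vector spaces $V_j$ and linear
maps $\varphi_j:V_j\to\Hom_\Gamma(M_j,X)$. Its indecomposable projective modules are
those of $\Gamma$, together with modules $E_1,\dots,E_t$ such that $\rad E_j=M_j$.

A {\it twisted incidence algebra} of a finite poset $W$ has indecomposable projective
modules $P_x$, $x\in W$, with $\Hom(P_x,P_y)=Kf_{yx}$ for $x\leq y$ and
$\Hom(P_x,P_y)=0$ otherwise. Here $f_{zy}\circ f_{yx}$ is a nonzero multiple of
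$f_{zx}$. The multiple is 1 unless we say otherwise.

\head{Proposition 5.2} {\it Let $H$ be the path algebra of a finite acyclic quiver.
For any $H$-modules $M_1,\dots,M_t$, the algebra $H[M_1,\dots,M_t]$ is an idempotent
factor of a fractionally Calabi-Yau algebra.}

\pf {\it Step 1: subdividing the quiver.} Let $G$ be the poset of vertices and arrows
of the quiver, with $v<\alpha$ when $v$ is an end of $\alpha$. Its incidence algebra
$KG$ is hereditary. A representation $X$ of the quiver gives a $KG$-module
$\overline X$: to $\alpha:v\to w$ attach the space $X_v$, with the identity map to
$X_v$ and the map $X_\alpha$ to $X_w$. This is an exact full embedding with
extension-closed image. So the indecomposable summands of $\overline H$ form an
exceptional sequence. By [CB] it is part of a full exceptional sequence of $\Db(KG)$.

Take minimal projective resolutions
$$0\to\bigoplus_{a\in\mathcal A_j}P_{g(a)}\longrightarrow
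\bigoplus_{b\in\mathcal B_j}P_{g(b)}\to\overline{M}_j\to0\eqno(4)$$
with pairwise disjoint index sets. The components of the first map are
$c_{ba}f_{g(b)g(a)}$ with $c_{ba}\in K$, and $c_{ba}=0$ unless $g(a)<g(b)$. Put
$\mathcal A=\bigcup\mathcal A_j$ and $\mathcal B=\bigcup\mathcal B_j$. Below, $a$ and
$b$ always denote elements of $\mathcal A$ and $\mathcal B$.

{\it Step 2: a twisted incidence algebra.} For each $j$ build a regular CW complex as
follows. Start with pairwise disjoint closed edges $a\in\mathcal A_j$. For each
$b\in\mathcal B_j$ attach a polygon $b$ whose boundary consists of the edges $a$ with
$c_{ba}\neq0$, together with new vertices and edges used only for $b$. Let $W_j$ be the
poset of cells, including an empty cell $\emptyset_j$. Let $[\sigma':\sigma]=\pm1$ be
the incidence numbers of the augmented cellular chain complex.

Let $W$ be the disjoint union of $G,W_1,\dots,W_t$, with the additional relations
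$$x<z\quad\mbox{if }x\in G,\ z\in\mathcal A\cup\mathcal B\mbox{ and }x\leq g(z).$$
This is a partial order, since $\mathcal A\cup\mathcal B$ is closed upwards and $g$
preserves the order. Let $R$ be the twisted incidence algebra of $W$ with
$$f_{ba}\circ f_{ax}=\lambda_{ba}f_{bx}\quad(x\in G,\ x<a<b),\qquad
\lambda_{ba}=[b:a]c_{ba}.$$

{\it Step 3: $R$ is a corner of a fractionally Calabi-Yau algebra.} For
$\lambda\neq0,1$, let $O(\lambda)$ be the twisted incidence algebra of the poset
$\{1,2\}<\{3,4\}<\{5,6\}$ with $f_{53}\circ f_{31}=\lambda f_{51}$. The vertices
$1,2,3,4$ give a tame hereditary algebra of tubular type $(2,2)$. Over it,
$\rad P_5$ and $\rad P_6$ are non-isomorphic simple homogeneous modules. Hence
$O(\lambda)$ is tubular of type $(2,2,2,2)$; see [R, Chapter 5].

Let $\Theta$ be the tensor product of the algebras $O(\lambda_{ba})$, for all $a<b$
with $\lambda_{ba}\neq1$, and of the incidence algebra of the lattice of subsets of
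$W$. The last factor is a tensor power of the path algebra of type $A_2$. So $\Theta$
is fractionally Calabi-Yau.

Define an order-preserving map $\psi_{ba}$ from $W$ to the poset of $O(\lambda_{ba})$
by sending
$$G\mapsto1,\quad a\mapsto3,\quad\mathcal A\setminus\{a\}\mapsto4,\quad
b\mapsto5,\quad\mathcal B\setminus\{b\}\mapsto6,$$
and all other cells to 2. Send $y\in W$ to the vertex of $\Theta$ with coordinates
$\psi_{ba}(y)$ and $\{y'\in W\mid y'\leq y\}$. This is an order embedding. The only
chains which $\psi_{ba}$ maps to $1<3<5$ are the chains $x<a<b$ with $x\in G$.
Therefore $R\cong e\Theta e$ for an idempotent $e$, which also shows that $R$ is
associative. Since the quiver of $\Theta$ is acyclic, $\Db(R)$ is generated in
$\Db(\Theta)$ by a subsequence of a full exceptional sequence.

{\it Step 4: the new vertices.} Let $E_j\in\Db(R)$ be the complex with the terms
$P_\sigma$, $\sigma\in W_j$, in degree $\dim\sigma-2$, and with differential
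$([\sigma':\sigma]f_{\sigma'\sigma})$. It lies in the thick subcategory $\Db(KW_j)$
generated by these $P_\sigma$. Apply the Nakayama functor of $KW_j$ to $E_j$ and
evaluate at a cell $\sigma$. The result is a shift of the augmented cochain complex of
the closed cell $\sigma$, which is exact unless $\sigma=\emptyset_j$. So this functor
sends $E_j$ to a shifted simple module. Hence $E_j$ belongs to a full exceptional
sequence of $\Db(KW_j)$.

The posets $W_j$ are mutually incomparable, and no cell lies below an element of $G$.
We can therefore concatenate the full exceptional sequences of
$\Db(KG),\Db(KW_1),\dots,\Db(KW_t)$. Thus the summands of
$Y=\overline H\oplus E_1\oplus\cdots\oplus E_t$ form a subsequence of a full
exceptional sequence of $\Db(R)$.

Since $[b:a]\lambda_{ba}=c_{ba}$, the maps $f_{z,g(z)}$ for
$z\in\mathcal A_j\cup\mathcal B_j$ form a chain map from the two-term complex in (4)
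to $E_j$. For $x\in G$, the functor $\Hom(P_x,-)$ turns it into an isomorphism of
complexes. Consequently $\RHom(\overline H,E_j)\cong M_j$ as $H$-modules. So $Y$ is a
tilting object of $\thick Y$, with $\End(Y)\cong H[M_1,\dots,M_t]$. Apply Lemma 2.4(2)
to $\thick Y\subseteq\Db(R)$ and to $\Db(R)\subseteq\Db(\Theta)$, and then apply Lemma
5.1. \eop

\vspace{0.2cm}

To introduce relations and oriented cycles we use Jasso's $\tau$-tilting reduction
[J]. For a presilting complex $U=(U^{-1}\to U^0)$ of projective $\Gamma$-modules, put
$U^{\bot}=\{X\in\mod\Gamma\mid\RHom(U,X)=0\}$. This is an exact abelian subcategory,
equivalent to the module category of an algebra. Write $B\preceq\Gamma$ if
$\mod B\simeq U^{\bot}$ for some such $U$. Taking $U=\Gamma e[1]$ shows that this
includes the idempotent factors of $\Gamma$. By a theorem of Buan and Hanson [BH], the
relation $\preceq$ is transitive.

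\head{Lemma 5.3} {\it Let $B\preceq\Gamma$, and identify $\mod B$ with $U^{\bot}$.

(1) If $\gldim\Gamma<\infty$, then $B$ is an idempotent factor of $\End(Y)$ for a
silting object $Y$ of $\Db(\Gamma)$.

(2) $B[M_1,\dots,M_t]\preceq\Gamma[M_1,\dots,M_t]$ for all $B$-modules $M_j$.}

\pf (1) This is essentially in [J]. Complete a right $\add U$-approximation of
$\Gamma[1]$ to a triangle $\Gamma\to V\to U'\to\Gamma[1]$. Then $Y=U\oplus V$ is the
Bongartz completion of $U$, which is silting. The functor $\Hom(Y,-)$ identifies
$\{X\mid\Hom(Y,X[i])=0$ for $i\neq0\}$ with $\mod\End(Y)$. If $\RHom(U,X)=0$, then
$\RHom(V,X)\cong\RHom(\Gamma,X)$. So the Serre subcategory of $\mod\End(Y)$ defined by
$\Hom(U,X)=0$ is $U^{\bot}$.

(2) The complex $U$ is also a presilting complex of projective modules over
$\Gamma[M_1,\dots,M_t]$. Its perpendicular category consists of the
$(X,V_j,\varphi_j)$ with $X\in U^{\bot}$. \eop

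\head{Lemma 5.4} {\it Let $e_1,\dots,e_t$ be idempotents of $\Gamma$, and let $M_j$ be
modules with elements $m_j\in e_jM_j$ such that $e_iM_j=e_i\Gamma m_j$ for all $i,j$.
Let $\mathscr W$ be the category of $\Gamma$-modules $X$ equipped with linear maps
$$\varphi_j:e_jX\to\Hom_\Gamma(M_j,X)\quad\mbox{such that}\quad\varphi_j(x)(m_j)=x.$$
Then $\mathscr W\simeq\mod B$ for an algebra $B\preceq\Gamma[M_1,\dots,M_t]$.

In particular, $\Gamma/I\preceq\Gamma[\Gamma/I]$ for every ideal $I$ of $\Gamma$.}

\pf Let $U_j$ be the complex $\Gamma e_j\to E_j$ given by $e_j\mapsto m_j$. By
hypothesis, every map $\Gamma e_i\to E_j$ factors through its differential. So
$U=\bigoplus U_j$ is presilting. A module $(X,V_j,\varphi_j)$ lies in $U^{\bot}$ exactly
when each map $V_j\to e_jX$, $v\mapsto\varphi_j(v)(m_j)$, is bijective. Hence
$U^{\bot}\simeq\mathscr W$. For the last claim take $t=1$, $e_1=1$, $M_1=\Gamma/I$ and
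$m_1=1+I$. Then $\varphi_1$ exists exactly when $IX=0$, and it is unique. \eop

\vspace{0.2cm}

Consider the following condition on a basic algebra $B$.

\vspace{0.1cm}

$(*)$ There is a complete set of primitive orthogonal idempotents $e_1,\dots,e_r$ such
that
$$e_uBe_u=Ke_u+\sum_{v>u}e_uBe_vBe_u\qquad(1\leq u\leq r).$$

Every basic quasi-hereditary algebra satisfies $(*)$, as one sees from a maximal
heredity chain. The condition passes to factor algebras. It also holds when
$e_uBe_u=Ke_u$ for all $u$.

\head{Proposition 5.5} {\it If $B$ satisfies $(*)$, then $B\preceq H[M]$ for the path
algebra $H$ of a finite acyclic quiver and an $H$-module $M$.}

\pf Let $\mathfrak W$ be the class of algebras $C$ such that $C\preceq\Gamma$ for some
basic algebra $\Gamma$ with acyclic quiver. Writing $\Gamma=H/I$, we have
$\Gamma\preceq H[\Gamma]$ by Lemma 5.4. So it suffices to show that
$B\in\mathfrak W$. By Lemma 5.3(2), $\mathfrak W$ is closed under one-point
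extensions. Hence it is closed under the construction of Lemma 5.4, and in particular
under factor algebras.

Define subalgebras of $B$ by
$$B_{r+1}=\bigoplus_vKe_v\oplus\bigoplus_{v<w}e_wBe_v,\qquad B_u=B_{u+1}+Be_uB.$$
Then $B_1=B$, and $B_{r+1}\in\mathfrak W$ because its quiver is acyclic. Suppose that
$B_{u+1}\in\mathfrak W$. We have $e_uBe_v\subseteq B_{u+1}$ for all $v$: this holds by
definition for $v\neq u$, and by $(*)$ for $v=u$. So $B_u$ is generated by $B_{u+1}$ and
$Be_u$. Moreover, Lemma 5.4 applies to $\Gamma=B_{u+1}$ with the single idempotent
$e_u$, the module $Be_u$ and its element $e_u$. It gives $\mathscr W\simeq\mod C$ with
$C\in\mathfrak W$.

A $B_u$-module $X$ becomes an object of $\mathscr W$ by $\varphi(x)(b)=bx$. Since
$B_{u+1}$ and $Be_u$ generate $B_u$, this identifies $\mod B_u$ with a full subcategory
of $\mathscr W$ closed under finite direct sums, subobjects and quotients. Such a
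subcategory is the module category of a factor algebra of $C$. Thus
$B_u\in\mathfrak W$, and the result follows by descending induction on $u$. \eop

\head{Theorem 5.6} {\it Let $B$ be a factor algebra of a quasi-hereditary algebra over
an algebraically closed field or, more generally, an algebra whose basic algebra
satisfies $(*)$. For infinitely many $n$ there is an algebra $\Lambda$ with an
idempotent $e$ such that

(1) $\gldim\Lambda=n$ and $\domdim\Lambda\geq n-1$;

(2) $\mod\Lambda$ has a maximal $(n-1)$-orthogonal subcategory with an additive
generator;

(3) $B$ is Morita equivalent to $\Lambda/\Lambda e\Lambda$;

(4) every simple $\Lambda/\Lambda e\Lambda$-module has projective dimension $n-1$ or $n$
over $\Lambda$.}

\pf By Propositions 5.5 and 5.2, $B\preceq\Gamma$ for a fractionally Calabi-Yau algebra
$\Gamma$. By Lemmas 5.3(1) and 5.1, $B$ is an idempotent factor of a fractionally
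Calabi-Yau algebra. Apply Theorem 4.3 to that algebra. \eop

\vspace{0.2cm}

By Lemmas 2.3(3) and 4.1(1), the quiver of an $n$-representation-finite algebra of
dominant dimension at least $n$ has neither oriented cycles nor multiple arrows. Both
restrictions disappear for the bound $n-1$.

\head{Corollary 5.7} {\it Let $\mathfrak R$ be the class of algebras which, for some
$n\geq2$, are $n$-representation-finite of global dimension $n$ and dominant dimension
at least $n-1$.

(1) A finite quiver is a full subquiver of the quiver of an algebra in $\mathfrak R$ if
and only if it has no loops.

(2) Every finite-dimensional algebra is Morita equivalent to
$f(\Lambda/\Lambda e\Lambda)f$ for some $\Lambda\in\mathfrak R$ and idempotents $e,f$.}

\pf (1) An algebra of finite global dimension has no loops in its quiver [Le, Ig].
Conversely, if the quiver has no loops, then its path algebra modulo all paths of
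length two satisfies $(*)$. Apply Theorem 5.6, and note that $\Ext^1$ between objects
of a Serre subcategory can be computed in that subcategory.

(2) By [DR], every algebra has the form $fBf$ with $B$ quasi-hereditary. \eop

\vspace{0.2cm}

The Auslander algebras of Theorem 3.4(1) are just as plentiful, in contrast with those
of Theorem 3.4(2).

\head{Corollary 5.8} {\it Every algebra $B$ as in Theorem 5.6 is an idempotent factor of
a higher Auslander algebra which satisfies {\rm(A)}.}

\pf Take $\Lambda$ and $n$ as in Theorem 5.6, and let $\add M$ be the maximal
$(n-1)$-orthogonal subcategory. Then $\End_\Lambda(M)$ is an $n$-Auslander algebra
[Iy2], and it satisfies (A) by Lemma 3.2. By Lemma 2.1, no nonzero map between
projective $\Lambda$-modules factors through a non-projective indecomposable summand of
$M$. So $\Lambda$, and hence $B$, is an idempotent factor of $\End_\Lambda(M)$. \eop

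\vspace{0.2cm}

Corollary 5.7(1) is a complete answer for quivers. For algebras a gap remains. By [Le],
every idempotent factor $B$ of an algebra of finite global dimension satisfies
$\rad B\subseteq[B,B]$. We do not know whether this necessary condition can replace
$(*)$ in Theorem 5.6.

\end{document}
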